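\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\REG}{\mathsf{REG}}
\newcommand{\e}{\varepsilon}
\newcommand{\subseq}{\sqsubseteq}
\newcommand{\mk}{{\triangleleft}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\INT}{(\REG\cap{\subseq})\stackrel{?}{=}\emptyset}
\newcommand{\head}[1]{\subsubsection*{\underline{#1}}}

\title[Regular Relations and Subsequence]
{Regular Relations and Subsequence:\\ A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does a given regular relation contain a pair $(u,v)$ in which $u$ is a
subsequence of $v$? Barcel\'o, Figueira and Libkin met this question in
their study of graph logics, and showed that it is decidable, but not
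within any multiply-recursive bound. We give a short proof of their
theorem that starts from Turing machines and assumes no hardness result
for lossy channel systems or Post embedding problems. Earlier proofs rest
on a loss-tolerant encoding of ordinals and on programs that compute
Hardy functions and their inverses over that encoding. We replace these
by a game on words with two rules. The one delicate point of the earlier
proofs, monotonicity under deletion of letters, becomes an inspection of
the two rules.
\end{abstract}

\maketitle

\section{Introduction}

Queries over graph databases often need to compare the labels of two
paths. If the comparisons are \emph{regular} relations, that is, relations
checked by an automaton that reads its words in lockstep, then queries can
be evaluated by a product construction. The subsequence relation $\subseq$
is not regular. A logic that offers it alongside regular relations has to
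solve the \emph{intersection problem}: given a regular relation $R$, tell
whether $R\cap{\subseq}$ is empty. Barcel\'o, Figueira and Libkin
\cite[Section~5.2]{BFL} proved that this problem is decidable and that
its complexity exceeds every multiply-recursive function. Our aim is to
explain this theorem as simply as possible.

The difficulty is in the lower bound. In \cite{BFL} it is derived from
the regular Post embedding problem, by way of a restricted class of
solutions. That problem inherits its hardness from lossy channel systems
\cite{CS07}, whose hardness is a theorem of Chambart and Schnoebelen
\cite{CS08}. Karandikar and Schmitz \cite{KS} shortened this route
considerably, and theirs is the simplest proof we know of. They show that
iterating a rational relation in the presence of losses is hard, and
obtain the intersection problem from it by padding.

Most of the work in \cite{CS08,KS} goes into generating a huge number in
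such a way that losing letters can only make the number smaller. In
\cite{KS}, ordinals below $\omega^{\omega^k}$ are written as words, and a
class of pure words is shown to be in bijection with the ordinals. A
robustness lemma then says that Hardy functions are monotone with respect
to the subsequence order on pure words. The steps of a Hardy computation
are not all rational, so they are split into smaller ones that use control
states and a work area. Finally, the resulting forward and backward
programs are verified under losses. We show that none of this is needed.

\head{Summary of results}
We use a game played on words made of digits $0,\dots,k$ and markers
$\mk$. Only the leftmost marker moves. If a digit $i$ precedes it, then
$i\mk$ becomes $\mk\mk i$. If it is the first letter, it disappears, and
each digit $i>0$ of the word becomes $(i-1)\,i$. Both moves are rational
relations as they stand. The number of markers that disappear during a
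play grows faster than any multiply-recursive function, and it is
monotone under $\subseq$ because the right-hand side $\mk\mk i$ contains
both letters of the left-hand side. To get the lower bound, we attach the
game to a Turing machine, give the machine a tape cell for each marker
that disappears, and allow moves to be undone.

Several ingredients are borrowed. Generating a budget, using it, and then
undoing the generation to certify that nothing was lost is a method from
\cite{Urq,Sch02,CS08}. Writing a padded computation as a pair of shifted
words (Lemma~\ref{chain-lem}) follows \cite{KS} and
\cite[Section~5.1]{BFL}; we let the padding move, so that any rational
step is allowed. The substitution $i\mapsto(i-1)\,i$ is the mirror image
of the one in the hydra game of Dison and Riley \cite{DR}, which has
Ackermannian length. String rewriting systems whose derivation lengths
exhaust the multiply-recursive functions were constructed by Touzet
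\cite{Tou}. The decidability argument, included for completeness, is the
one of \cite[Section~6.1]{BFL}, specialized to binary relations. Our
contribution is the game, its analysis, and its use in the reduction.

\head{Organization}
Section~\ref{prelim-sec} fixes notation. Section~\ref{int-sec} states the
theorem and proves decidability. Section~\ref{game-sec} analyzes the game,
and Section~\ref{lower-sec} derives the lower bound.

\section{Preliminaries}
\label{prelim-sec}

\head{Words and relations}
We write $\e$ for the empty word, and $u\subseq v$ if $u$ results from
deleting zero or more letters of $v$. A \emph{subword} is a contiguous
factor.

For $u,v\in\Sigma^*$, the word $u\otimes v$ over $(\Sigma\cup\{\bot\})^2$
is formed by extending the shorter of $u,v$ with $\bot$'s on the right and
pairing the letters position by position. A relation
$R\subseteq\Sigma^*\times\Sigma^*$ is \emph{regular} if
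$\{u\otimes v\mid (u,v)\in R\}$ is the language of a nondeterministic
finite automaton (NFA). It is \emph{rational} if it is the set of labels
of accepting runs of an NFA whose transitions carry pairs from
$(\Sigma\cup\{\e\})^2$, concatenated componentwise. A regular expression
over pairs of words can be turned into such an NFA in polynomial time.

\head{Fast-growing functions}
We follow the conventions of \cite[Section~2]{Schmitz}. For ordinals below
$\omega^\omega$ in Cantor normal form, let
\[
F_0(n)=n+1,\qquad
F_{\alpha+1}(n)=F_\alpha^{\,n+1}(n),\qquad
F_{\gamma+\omega^{e+1}}(n)=F_{\gamma+\omega^{e}\cdot(n+1)}(n),
\]
where a superscript on a function denotes iteration. We abbreviate
$F_{\omega^\omega}(n)=F_{\omega^{n+1}}(n)$ to $F(n)$. The
multiply-recursive functions include the primitive recursive ones and are
closed under composition and primitive recursion.

We rely on two classical facts.

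\begin{fact}[{\cite{LW}; see \cite[Section~2.2]{Schmitz}}]
\label{dom-fact}
If $f$ is multiply-recursive, then $f(n)\le F(n)$ for all sufficiently
large $n$.
\end{fact}

\begin{fact}[Higman's Lemma \cite{Hig}]
Every infinite sequence $r_1,r_2,\dots$ of words over a finite alphabet
has positions $i<j$ with $r_i\subseq r_j$.
\end{fact}

\section{The intersection problem}
\label{int-sec}

We study the following problem.

\medskip
\centerline{\fbox{\begin{tabular}{ll}
\textsc{Problem:} & $\INT$\\
\textsc{Input:} & an alphabet $\Sigma$ and an NFA for a regular
                  $R\subseteq\Sigma^*\times\Sigma^*$\\
\textsc{Question:} & is there $(u,v)\in R$ with $u\subseq v$?
\end{tabular}}}
\medskip

\noindent
The alphabet has to be part of the input, since the problem is
multiply-recursive for each fixed alphabet (see \cite{KS}).

\begin{thm}[\cite{BFL}]
\label{main-thm}
There is an algorithm for $\INT$, but there is none whose time or space
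is bounded by a multiply-recursive function.
\end{thm}

We prove the first half now, and the second in Section~\ref{lower-sec}.

\begin{proof}[Proof of decidability]
In concatenations we read $\bot$ as $\e$. Let $b^{-1}r$ be $r$ without
its first letter if that letter is $b$, and $r$ otherwise. Then
$r\subseq bv$ iff $b^{-1}r\subseq v$. In particular, $r\mapsto b^{-1}r$ is
monotone under $\subseq$. Define the \emph{residue} of a word over
$(\Sigma\cup\{\bot\})^2$ by
\[
\rho(\e)=\e,\qquad \rho\bigl(p\cdot(a,b)\bigr)=b^{-1}\bigl(\rho(p)\,a\bigr).
\]
By induction on $|p|$, if $u\otimes v=p\cdot(u'\otimes v')$, then
$u\subseq v$ iff $\rho(p)u'\subseq v'$. So we are looking for an accepting
run of the NFA whose label has empty residue.

Call a run from the initial state \emph{reducible} if it is in the same
state after two prefixes $p_1,p_2$ of its label such that $|p_1|<|p_2|$
and $\rho(p_1)\subseq\rho(p_2)$. Monotonicity then gives
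$\rho(p_1p)\subseq\rho(p_2p)$ for all $p$. Hence a shortest accepting run
with empty residue is irreducible, as otherwise we could cut out the part
between $p_1$ and $p_2$. The irreducible runs form a finitely branching
tree. An infinite branch would visit some state infinitely often, which
contradicts Higman's Lemma. By K\H{o}nig's Lemma the tree is finite, and
we can search all of it.
\end{proof}

\section{A game on words}
\label{game-sec}

Let $D=\{0,\dots,k\}$ be the set of \emph{digits}, let $\mk$ be a further
letter, the \emph{marker}, and put $\Delta=D\cup\{\mk\}$. Let $\sigma$ be
the morphism of $\Delta^*$ that fixes $0$ and $\mk$, and maps each digit
$i>0$ to the two-letter word $(i-1)\,i$. Note that $x\subseq\sigma(x)$,
and that $x\subseq y$ implies $\sigma(x)\subseq\sigma(y)$. The moves of
the game are
\begin{align*}
w\,i\,\mk\,v\ &\to\ w\,\mk\,\mk\,i\,v, \tag{pass}\\
\mk\,v\ &\to\ \sigma(v), \tag{tick}
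\end{align*}
for $w\in D^*$, $i\in D$ and $v\in\Delta^*$. A word with a marker admits
exactly one move, and a word in $D^*$ admits none. Thus each word $x$
determines a \emph{play}. Let $g(x)$ be the number of ticks in it. For
instance, $1\mk\to\mk\mk1\to\mk01\to001$ shows that $g(1\mk)=2$.

We need three properties: plays end, $g$ is monotone, and $g$ is large.

\begin{lem}[Termination]
\label{term-lem}
Every play is finite. The function $h(w)=g(w\mk)$ on $D^*$ satisfies
\begin{equation}
\label{h-eq}
h(\e)=1,\qquad h(wi)=h(w)+h\bigl(\sigma^{h(w)}(w)\bigr),
\end{equation}
and hence $h(w)>|w|$.
\end{lem}

\begin{proof}
We claim that for each $w\in D^*$ there is a number $h(w)\ge1$ such that,
for all $v\in\Delta^*$, the play from $w\mk v$ reaches
$\sigma^{h(w)}(wv)$ with exactly $h(w)$ ticks. We use induction on the
ordinal $\beta(i_1\cdots i_m)=\omega^{i_1}+\dots+\omega^{i_m}$, which
$\sigma$ preserves because $\omega^{i-1}+\omega^i=\omega^i$.

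For $\e$, a single tick does it. For $wi$, the hypothesis applies to all
the words $\sigma^j(w)$, as $\beta(\sigma^j(w))=\beta(w)<\beta(wi)$. With
$a=h(w)$ and $b=h(\sigma^a(w))$ we get
\[
w\,i\,\mk\,v\ \to\ w\,\mk\,\mk\,i\,v\ \to^*\
\sigma^a(w)\,\mk\,\sigma^a(iv)\ \to^*\ \sigma^{a+b}(w\,i\,v).
\]
This proves the claim and \eqref{h-eq}, and $v=\e$ gives $h(w)=g(w\mk)$.
By the claim, each word with a marker leads to a word with one marker
fewer, so plays are finite.
\end{proof}

\begin{lem}[Monotonicity]
\label{mon-lem}
If $x\subseq y$, then $g(x)\le g(y)$.
\end{lem}

\begin{proof}
We use induction on the length of the play from $y$. If $y\in D^*$, both
sides are $0$. Otherwise let $y\to y'$. If $x\subseq y'$, then
$g(x)\le g(y')\le g(y)$. So assume $x\not\subseq y'$.
\begin{itemize}
\item Suppose $y=wi\mk v$ and $y'=w\mk\mk iv$. Both $wiv$ and $w\mk v$ are
subsequences of $y'$, so an embedding of $x$ in $y$ must use both of the
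displayed letters. Thus $x=w_1i\mk v_1$ with $w_1\subseq w$ and
$v_1\subseq v$. As $w_1\in D^*$, we have
$x\to w_1\mk\mk iv_1\subseq y'$.
\item Suppose $y=\mk v$ and $y'=\sigma(v)$. As $v\subseq y'$, we must have
$x=\mk v_1$ with $v_1\subseq v$, and $x\to\sigma(v_1)\subseq y'$.
\end{itemize}
In both cases $x$ moves to a subsequence of $y'$, by a move of the same
kind as $y\to y'$. The induction hypothesis for $y'$ finishes the proof.
\end{proof}

\begin{lem}[Growth]
\label{growth-lem}
If $k=n+2$, then $g(\mk^{n+1}\,k\,\mk)>F(n)$.
\end{lem}

\begin{proof}
For $w\in D^*$ and $m\ge0$, put $T_w(m)=m+h(\sigma^{m+1}(w))$. By
Lemma~\ref{mon-lem}, $h$ is monotone under $\subseq$, so $T_w$ is
nondecreasing. Also $T_w(m)>m$. We claim that
\begin{equation}
\label{T-eq}
T_\e(m)=m+1,\qquad T_{w0}=T_w\circ T_w,\qquad
T_{wi}(m)\ge T_{w(i-1)^{m+1}}(m)\quad\text{for }i>0.
\end{equation}
The two equalities are \eqref{h-eq}, the second one applied to the word
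$\sigma^{m+1}(w)\,0$. For the inequality, let $u=w(i-1)^{m+1}$. Each
application of $\sigma$ inserts one more $i-1$ before the last letter of
$wi$, so $ui\subseq\sigma^{m+1}(wi)$. Since $h(u)>|u|\ge m+1$,
monotonicity and \eqref{h-eq} give
\[
h\bigl(\sigma^{m+1}(wi)\bigr)\ \ge\ h(ui)\ \ge\
h\bigl(\sigma^{h(u)}(u)\bigr)\ \ge\ h\bigl(\sigma^{m+1}(u)\bigr).
\]

Now compare \eqref{T-eq} with the definition of $F_\alpha$. For
$\alpha=\omega^{e_1}+\dots+\omega^{e_r}$ with $k>e_1\ge\dots\ge e_r$, let
$[\alpha]$ be the word $(e_1+1)\cdots(e_r+1)$. We show
$T_{[\alpha]}\ge F_\alpha$ by induction on $\alpha$. The case $\alpha=0$
is the first equality in \eqref{T-eq}. The case
$\alpha=\gamma+\omega^{e+1}$ follows from the inequality, with
$w=[\gamma]$ and $i=e+2$. For a successor,
\[
T_{[\alpha+1]}(m)=T_{[\alpha]1}(m)\ \ge\ T_{[\alpha]0^{m+1}}(m)
=T_{[\alpha]}^{\,2^{m+1}}(m)\ \ge\ T_{[\alpha]}^{\,m+1}(m)
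\ \ge\ F_\alpha^{\,m+1}(m).
\]
Finally, $[\omega^{n+1}]$ is the one-letter word $k$, so
$g(\mk^{n+1}k\mk)=n+1+h(\sigma^{n+1}(k))>T_k(n)\ge F(n)$.
\end{proof}

\section{The lower bound}
\label{lower-sec}

Our Turing machines are deterministic and have one tape, infinite to the
right, with blank symbol $\B$. A machine starts on the first cell in state
$q_0$. It accepts by halting on the first cell in state $q_f$ with the
tape erased. We shall prove the following.

\begin{prop}
\label{red-prop}
From a machine $M$, an input $z$ and a number $n$ in unary, one can
construct in polynomial time a regular relation $R$ such that:
\begin{enumerate}
\item if $M$ accepts $z$ within space $|z|+F(n)$, then
$R\cap{\subseq}\neq\emptyset$;
\item if $R\cap{\subseq}\neq\emptyset$, then $M$ accepts $z$.
\end{enumerate}
\end{prop}

We first explain how a regular relation can iterate a rational one.

\subsection{Chains of rational steps}

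Let $E\subseteq\Gamma^*\times\Gamma^*$. A \emph{chain} from $s$ to $t$ is
a sequence
\[
s=x_0\subseq y_0\ \mathrel{E}\ x_1\subseq y_1\ \mathrel{E}\ \cdots\
\mathrel{E}\ x_m\subseq y_m=t,\qquad m\ge0.
\]
It is \emph{exact} if $x_j=y_j$ for all $j$.

\begin{lem}
\label{chain-lem}
From a rational relation $E$ and words $s,t$, one can construct in
polynomial time a regular relation $R$ such that:
\begin{enumerate}
\item if there is an exact chain from $s$ to $t$, then
$R\cap{\subseq}\neq\emptyset$;
\item if $R\cap{\subseq}\neq\emptyset$, then there is a chain from $s$
to $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Take new letters $\#$ and $\$$. Let $P$ be the union of two
length-preserving regular relations over $\Gamma\cup\{\#\}$. The first is
obtained by replacing $\e$ with $\#$ in the NFA for $E$ and appending
$(\#,\#)^*$. The second exchanges an occurrence of $\#$ with an adjacent
letter. Erasing $\#$ from a pair in $P$ leaves a pair in $E$ or two equal
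words. Let $R$ consist of all pairs
\[
u=\$X_0\,\$X_1\cdots\$X_m\,\$,\qquad
v=\#^{|X_0|+1}\,\$Y_0\,\$Y_1\cdots\$Y_m\,\$
\]
with $m\ge0$, $X_0\in s\#^*$, $Y_m\in t\#^*$, and $(Y_{j-1},X_j)\in P$ for
$1\le j\le m$. The prefix of $v$ aligns $Y_{j-1}$ with $X_j$. So the words
$u\otimes v$ form the regular language
\[
\{\$X\otimes\#^{|X|+1}\mid X\in s\#^*\}\cdot
\{\$X\otimes\$Y\mid (Y,X)\in P\}^*\cdot
\{\$\otimes\$Y\$\mid Y\in t\#^*\},
\]
for which an NFA can be built in polynomial time.

(1) If $(x,y)\in E$ and $N$ is large enough, then $P$-steps lead from
$x\#^{N-|x|}$ to $y\#^{N-|y|}$: move the $\#$'s to the places prescribed
by an accepting run on $(x,y)$, apply that run, and move the $\#$'s back
to the end. Choose one $N$ for all steps of an exact chain. We get
$X_0\mathrel{P}X_1\mathrel{P}\cdots\mathrel{P}X_m$ with $X_0\in s\#^*$ and
$X_m\in t\#^*$. With $Y_j=X_j$, the word $u$ is a suffix of $v$, so
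$u\subseq v$.

(2) Let $(u,v)\in R$ and $u\subseq v$. Both words have $m+2$ occurrences
of $\$$, and an embedding must match them in order. Thus $X_j\subseq Y_j$
for all $j$. Erase $\#$, and wherever a $P$-step turns into an equality,
merge the two adjacent $\subseq$-steps. The result is a chain from $s$
to $t$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{red-prop}]
Consider the game with $k=n+2$, and let $p=\mk^{n+1}k\mk$. Let $\Theta$,
disjoint from $\Delta$, consist of the states and tape symbols of $M$. As
usual, a configuration is written as the tape content with the state
inserted before the scanned cell. Trailing blanks do not affect which
configuration a word denotes. For $c,d\in\Theta^*$, write $c\vdash d$ if
$d$ arises from $c$ by one replacement $qa\mapsto a'q'$ or
$bqa\mapsto q'ba'$, corresponding to a right or left move of $M$.

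Let $E$ consist of the following pairs, for $x,y\in\Delta^*$ and
$c,d\in\Theta^*$:
\begin{itemize}
\item $(xc,\,yc)$ and $(yc,\,xc)$, if $x\to y$ is a pass;
\item $(xc,\,yc\B)$ and $(yc\B,\,xc)$, if $x\to y$ is a tick;
\item $(xc,\,xd)$, if $c\vdash d$.
\end{itemize}
This relation has a regular expression of polynomial size. Indeed, with
$I_A=\{(a,a)\mid a\in A\}^*$, passes and ticks are given by
\[
I_D\cdot\{(i\mk,\mk\mk i)\mid i\in D\}\cdot I_\Delta\cdot I_\Theta
\quad\text{and}\quad
(\mk,\e)\cdot\{(a,\sigma(a))\mid a\in\Delta\}^*\cdot I_\Theta\cdot(\e,\B).
\]
Their inverses are obtained by swapping components, and a replacement
$\ell\mapsto r$ of $M$ is given by
$I_\Delta\cdot I_\Theta\cdot(\ell,r)\cdot I_\Theta$. Let $R$ be the
relation that Lemma~\ref{chain-lem} yields for $E$ and
\[
s=p\,q_0z,\qquad t=p\,q_f\B^{|z|}.
\]

(1) Start from $s$ and play the game to its end. This appends $g(p)$
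blanks, and $g(p)>F(n)$ by Lemma~\ref{growth-lem}. So there is room to run
$M$ until its configuration is $q_f\B^{|z|+g(p)}$. Then undo the play,
move by move. We arrive at $t$ by an exact chain, and hence
$R\cap{\subseq}\neq\emptyset$.

(2) By Lemma~\ref{chain-lem} there is a chain from $s$ to $t$. Each of its
words has the form $xc$ with $x\in\Delta^*$ and $c\in\Theta^*$. Give this
word the weight $g(x)+|c|$. Every $E$-step preserves the weight. In a step
$xc\subseq yd$ we have $x\subseq y$ and $c\subseq d$, so by
Lemma~\ref{mon-lem} the weight cannot decrease, and it increases unless
$c=d$. But $s$ and $t$ have the same weight. Hence no $\subseq$-step
changes the $\Theta$-part. That part therefore goes from $q_0z$ to
$q_f\B^{|z|}$ only by moves of $M$ and by adding or removing trailing
blanks. Thus $M$ accepts $z$.
\end{proof}

A standard diagonalization now gives the second half of the theorem.

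\begin{proof}[Proof of the lower bound in Theorem~\ref{main-thm}]
Suppose that $\INT$ can be decided in multiply-recursive space; this
covers the case of time as well. Fix a coding $z\mapsto M_z$ of machines
by binary words in which each machine has arbitrarily long codes. Let $M$
be the machine that, on input $z$, builds the relation $R$ of
Proposition~\ref{red-prop} for $M_z$, $z$ and $n=|z|$, and accepts iff
$R\cap{\subseq}=\emptyset$. It runs in multiply-recursive space, so by
Fact~\ref{dom-fact} it uses at most $F(|z|)$ cells when $z$ is long
enough. Take such a $z$ with $M_z=M$. By Proposition~\ref{red-prop}, $M$
accepts $z$ iff $R\cap{\subseq}\neq\emptyset$, a contradiction.
\end{proof}

\subsection{Discussion}

Proposition~\ref{red-prop} also gives hardness for the class
$\mathbf{F}_{\omega^\omega}$ of \cite{Schmitz} under multiply-recursive
reductions. A language in that class is accepted within space
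$|z|+F(f(|z|))$ for some multiply-recursive $f$, and we take $n=f(|z|)$.

The undecidability results of \cite[Section~5.1]{BFL} for suffix and
subword can be read off the proof of Lemma~\ref{chain-lem}. There, an
exact chain yields a pair $(u,v)\in R$ in which $u$ is a suffix, and so a
subword, of $v$. Conversely, if $(u,v)\in R$ and $u$ is a subword of $v$,
then counting $\$$'s gives $X_j=Y_j$ for all $j$, and hence an exact
chain. Now let $E$ consist of $\vdash$ together with adding and removing a
trailing blank. Then an exact chain from $q_0z$ to $q_f$ exists iff $M$
accepts $z$. So the intersection problem becomes undecidable when
$\subseq$ is replaced by suffix or by subword.

\section{Conclusions}

We have proved the theorem of Barcel\'o, Figueira and Libkin directly from
Turing machines, using only Higman's Lemma and the fact that $F$ outgrows
the multiply-recursive functions. Figure~\ref{comp-fig} shows what takes
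the place of each part of the proof in \cite{KS}.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
& Karandikar and Schmitz \cite{KS} & this paper\\ \hline\hline
data & pure codes for ordinals, and a counter & arbitrary words\\ \hline
steps & Hardy steps, split into smaller steps & two rational moves\\ \hline
losses & robust codes, weak implementation & Lemma~\ref{mon-lem}\\ \hline
reduction & three phases with control states & one weight, no phases\\ \hline
\end{tabular}
\caption{The two direct proofs of the lower bound.}
\label{comp-fig}
\end{figure}

The finer construction of \cite{KS} gives something that ours does not:
hardness for $\mathbf{F}_{\omega^k}$ with only $k+3$ letters. We have made
no attempt to economize on the alphabet, and we do not know whether a game
as simple as ours can match that count.

\end{document}
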